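# Touchdown in the nonlocal MEMS equation without symmetry: the sharp threshold and voltage collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** For radially decreasing data in a ball, Kavallaris, Lacey and Nikolopoulos proved that solutions of the nonlocal MEMS equation touch down in finite time above the static pull-in value, and that the nonlocal term stays bounded. They conjectured that their results extend to general data and domains. We prove the threshold statement for all data, in balls of every dimension and in generic planar domains. In every domain, we show that a global solution forces a weak steady state to exist. We disprove the boundedness statement in every domain and dimension: the capacitance can blow up, and this produces infinitely many new touchdown rates.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded $C^4$ domain and let $\lambda,\alpha>0$. We study the model of Pelesko and Triolo [PT],
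$$u_t-\Delta u=\frac{f(t)}{(1-u)^2},\qquad f(t)=\frac{\lambda}{(1+\alpha I(t))^2},\qquad I(t)=\int_\Omega\frac{dx}{1-u},\tag{1.1}$$
with $u=0$ on $\partial\Omega$ and data $u_0\in C(\overline\Omega)$, $0\le u_0<1$. Here $I$ is the capacitance of the device and $f$ is the squared voltage across it. There is a unique classical solution on a maximal interval $(0,T)$. If $T<\infty$, then $\sup u=1$; this is *touchdown*, or *quenching*. Let
$$\lambda^*=\sup\{\lambda:\ (1.1)\text{ has a classical steady state}\}.$$

### Known results

For radially decreasing data in a ball, [KLN] proves that $T<\infty$ whenever $\lambda>\lambda^*$, and that $I$ is bounded. The authors expect these results "to hold for non-monotone initial data in the unit ball and for asymmetric problems in more general domains". Because $I$ is bounded, they also expect touchdown to resemble that of the local equation, with rate $(T-t)^{1/3}$. The main obstacle is that (1.1) has no comparison principle.

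- **Threshold.** Outside the radially decreasing class, touchdown was known for sufficiently large $\lambda$ under conditions on the domain or data, or for special data [GHW, GK, H, DZ]. Wei and Zhang [WeZ] prove convergence of global solutions for $N\le3$, assuming $\sup_{x,t}u<1$. This assumes away touchdown in infinite time.
- **Rate.** Guo and Hu [GH] obtained the rate $(T-t)^{1/3}$ for symmetric single-peak data in one dimension. Duong and Zaag [DZ] constructed stable solutions with this rate and bounded $I$ in any domain. Boughrara [Bo] obtained a logarithmically divergent nonlocal term for a modified equation, with critical exponents that exclude (1.1).

### New results

**Theorem A (every domain).** *Suppose (1.1) has a global solution. Then $\lambda\le C_\Omega(1+\alpha)^2$. Along some sequence $t_j\to\infty$, $u(t_j)$ converges weakly in $H^1_0$ and strongly in $H^1_{\rm loc}$ to a function $u_\infty\in C(\Omega)$. It satisfies $(1-u_\infty)^{-2}\in L^1(\Omega)$ and is a distributional steady state of (1.1) with the same $\lambda$.*

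This is a nonlocal counterpart of the theorem of Brezis, Cazenave, Martel and Ramiandrisoa [BCMR], whose proof uses comparison.

**Theorem B (sharp threshold).** *Suppose that either*

1. *$\Omega$ is a ball in $\mathbb R^N$, $N\ge1$; or*
2. *$\Omega$ belongs to a certain residual subset of the space of bounded planar $C^k$ domains, where $4\le k<\infty$ is fixed.*

*Then for every $\alpha>0$, every $\lambda>\lambda^*$ and every initial datum, touchdown occurs in finite time.*

In these domains $\lambda^*$ is therefore exactly the supremum of the $\lambda$ for which some solution is global.

**Theorem C (voltage collapse).** *Let $\Omega\ni0$, $\lambda$ and $\alpha$ be arbitrary. Let $P$ be a homogeneous polynomial of even degree $m\ge4$, positive away from $0$. For every small $T>0$ there is $u_0\in C_c^\infty(\Omega)$, $0\le u_0<1$, whose solution touches down at time $T$, only at $0$, and satisfies*
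$$(1-u(x,t))^3\sim 3\int_t^Tf(s)\,ds+P(x)\qquad\text{as }(x,t)\to(0,T).\tag{1.2}$$
*As $\tau=T-t\to0$, the following asymptotics hold, with constants $c,c'>0$.*

| | $\min(1-u)$ | $I(t)$ |
|---|---|---|
| $m<3N$ | $c\,\tau^{1/3}$ | $c'$ |
| $m=3N$ | $c\,\tau^{1/3}\lvert\log\tau\rvert^{-2/3}$ | $c'\lvert\log\tau\rvert$ |
| $m>3N$ | $c\,\tau^{m/(m+6N)}$ | $c'\,\tau^{-(m-3N)/(m+6N)}$ |

*If $\Omega$ is a ball centred at $0$ and $P=|x|^m$, then $u_0$ can be taken radial.*

For $m\ge3N$, the voltage tends to zero and the membrane still touches down. Thus the conjectured bound on $I$ fails, even for radial data. The touchdown exponents accumulate at $1$. For $N=2$ they include $2/5,\ 5/11,\ 1/2,\dots$

I do not claim that this list of rates is exhaustive, or that these solutions are stable. In domains not covered by Theorem B, it remains open whether a global solution can approach a singular steady state when $\lambda>\lambda^*$.

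### Methods

Section 2 uses Almgren's frequency and Federer's dimension reduction, as Dávila, Wang and Wei [DWW] did for exact steady states; see also [WaZ]. Our additional difficulty is an error term controlled only in $L^2$, in every dimension. Section 4 applies Brock's continuous symmetrization to time slices. Section 5 combines transversality with gluing along cylindrical necks, as in [Do].

Flat profiles for local equations go back to [HV, BK]. Section 6 constructs them by a fixed point argument, using the subtraction of Taylor polynomials familiar from pointwise Schauder theory.

Throughout, $\langle g\rangle_E$ denotes the mean of $g$ over $E$.

## 2. Limits of approximate steady states

Let $w>0$ be a $C^2$ solution of $\Delta w=fw^{-2}+h$, where $f\ge0$ is constant. Then
$$\tfrac12\Delta w^2=|\nabla w|^2+f/w+wh.\tag{2.1}$$
Testing these two equations with a cutoff gives, for any constant $c$,
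$$\int_{B_r}fw^{-2}\le Cr^{-2}\int_{B_{2r}}w+\int_{B_{2r}}|h|,\tag{2.2}$$
$$\int_{B_r}\big(|\nabla w|^2+f/w\big)\le Cr^{-2}\int_{B_{2r}}|w^2-c|+\int_{B_{2r}}w|h|.\tag{2.3}$$

Fix a centre $x$, write $[g]=\frac{r^2}{N}\langle g\rangle_{B_r(x)}$, and set
$$S=\langle w^2\rangle_{\partial B_r(x)},\quad D=[|\nabla w|^2],\quad W=[f/w],\quad e_1=[wh],\quad e_2=[h\,(\cdot-x)\cdot\nabla w].$$
Equation (2.1) and the Pohozaev identity give
$$\begin{aligned}
\tfrac12rS'&=\langle rww_r\rangle_{\partial B_r}=D+W+e_1,\\
r(D-2W)'&=2\langle r^2w_r^2\rangle_{\partial B_r}-4W-2e_2.
\end{aligned}\tag{2.4}$$

**Definition.** For an open set $O$, write $(v,\mu)\in\mathcal S(O)$ if there are positive $C^2$ functions $v_j$, on open sets exhausting $O$, and constants $0\le f_j\to\mu$ such that
$$v_j\to v\quad\text{and}\quad h_j:=\Delta v_j-f_jv_j^{-2}\to0\qquad\text{in }L^2_{\rm loc}(O).$$

Such a $v$ is subharmonic, and we use its upper semicontinuous representative. The class is invariant under the rescaling $(v,\mu)\mapsto(v(x+r\,\cdot)/A,\ \mu r^2/A^3)$.

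**Lemma 2.1.** *There are $\varepsilon,c>0$, depending only on $N$, with the following property. If $(v,\mu)\in\mathcal S(B_7)$ and $\mu+\|v-1\|_{L^2(B_6)}<\varepsilon$, then $v\ge\frac12$ and $\Delta v=\mu v^{-2}$ in $B_c$.*

*Proof.* Write $(w,f,h)=(v_j,f_j,h_j)$, with $j$ so large that $f+\|w-1\|_{L^2(B_6)}+\|h\|_{L^2(B_6)}<\varepsilon$.

*Step 1: small frequency.* Suppose $|x|\le1$, $0<r_0\le1$, and
$$\int_{B_r(x)}h^2\le\varepsilon r^{N-2}\qquad(r_0\le r\le2).\tag{2.5}$$
We claim that
$$D+W\le C\varepsilon^{1/2}S,\qquad S\le2\qquad\text{on }[r_0,2].\tag{2.6}$$

On $[1,2]$, (2.3) and the trace inequality give $D+W\le C\varepsilon$ and $|S-1|\le C\varepsilon^{1/2}$. Assume that on some interval $[r_1,1]\subset[r_0,1]$,
$$D+W\le S/16,\qquad \tfrac14r^{1/2}\le S\le2.$$
Poincaré's inequality gives $\langle w^2\rangle_{B_r}\le C$ for $r_1\le r\le2$. For $r\in[r_1,1]$, Cauchy–Schwarz, (2.2) and (2.5) then give $W+|e_1|+|e_2|\le C\varepsilon^{1/2}r$. Hence
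$$(W+|e_1|+|e_2|)/S\le C(\varepsilon r)^{1/2}.$$

Put $K=rS'/(2S)$ and $n=(D-2W)/S$, so that $K-n=(3W+e_1)/S$. We have $-C(\varepsilon r)^{1/2}\le K\le\frac18$, and therefore $\frac12r^{1/4}\le S\le\frac32$. By (2.4) and Cauchy–Schwarz,
$$rn'\ge2K(K-n)-(4W+2e_2)/S\ge-C(\varepsilon r)^{1/2}.$$
Thus $n\le C\varepsilon^{1/2}$, and $(D+W)/S=n+3W/S\le C\varepsilon^{1/2}$. All assumed bounds have improved, so (2.6) follows by continuity.

*Step 2: negative powers.* Let $Q_0$ be a cube of diameter $1$ centred at $0$. Call a dyadic subcube $Q$, with centre $x_Q$ and diameter $d_Q$, *good* if (2.5) holds with $x=x_Q$ and $r_0=d_Q$. Otherwise call it *bad*. For large $j$, $Q_0$ is good.

Let $E$ be the union of the maximal bad cubes. Define $\tilde w$ by replacing $w$ with its mean on each of them. For every dyadic $Q$,
$$\big\langle|\tilde w-\langle\tilde w\rangle_Q|\big\rangle_Q\le\eta\,\langle\tilde w\rangle_Q,\qquad\eta=C\varepsilon^{1/4}.\tag{2.7}$$
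This is trivial if $Q$ lies in a bad cube. Otherwise $Q$ is good. Then (2.6) and the Poincaré and trace inequalities give (2.7) for $w$, and Jensen's inequality gives it for $\tilde w$.

We use the John–Nirenberg stopping argument. By (2.7), the maximal subcubes $Q'\subset Q$ with $\langle\tilde w\rangle_{Q'}<\frac12\langle\tilde w\rangle_Q$ have total measure at most $2\eta|Q|$. Applying (2.7) to their parents gives $\langle\tilde w\rangle_{Q'}\ge\frac14\langle\tilde w\rangle_Q$. Iterating,
$$|\{\tilde w<4^{-i}\langle w\rangle_{Q_0}\}|\le(2\eta)^i|Q_0|.$$
For small $\varepsilon$ this yields $\|\tilde w^{-2}\|_{L^{2N}(Q_0)}\le C$.

*Step 3: the bad cubes.* Each maximal bad cube has a radius $r_Q\in[d_Q,2]$ with $\int_{B_{r_Q}(x_Q)}h^2>\varepsilon r_Q^{N-2}$. If $N\le2$, this is impossible for large $j$. If $N\ge3$, it forces $r_Q\to0$ uniformly as $j\to\infty$.

Choose disjoint balls $B_{r_Q}(x_Q)$ whose fivefold dilates cover $E$. The parent $\hat Q$ of $Q$ is good, and $B_{10r_Q}(x_Q)\subset B_{11r_Q}(x_{\hat Q})$. So (2.2), (2.5) and (2.6) give $\int_{B_{5r_Q}(x_Q)}fw^{-2}\le Cr_Q^{N-2}$. Summing,
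$$|E|+\int_Efw^{-2}\le C\varepsilon^{-1}\|h_j\|^2_{L^2(B_6)}\to0.$$

Thus, on $Q_0$, $f_jv_j^{-2}$ is the sum of a function of $L^{2N}$ norm at most $C\varepsilon$ and a function tending to zero in $L^1$. Hence $\|\Delta v\|_{L^{2N}(Q_0)}\le C\varepsilon$, and elliptic estimates give $|v-1|\le\frac12$ on $\frac12Q_0$. By uniform integrability, $f_jv_j^{-2}\to\mu v^{-2}$ in $L^1$ there. ∎

**Proposition 2.2.** *Let $(v,\mu)\in\mathcal S(O)$, with $O$ connected, and let $Z=\{v=0\}$. Interpret $\mu/v$ as $0$ if $\mu=0$.*

1. *The function $v$ is continuous, and is an analytic solution of $\Delta v=\mu v^{-2}$ off $Z$. Moreover $v_j\to v$ in $H^1_{\rm loc}$ and $f_j/v_j\to\mu/v$ in $L^1_{\rm loc}$. In particular, (2.4) holds for $v$, in integrated form, with $e_1=e_2=0$.*
2. *A sequence $(v^i,\mu_i)$ in $\mathcal S$ that is bounded in $L^2_{\rm loc}\times\mathbb R$ subconverges to an element of $\mathcal S$. The convergence is locally uniform and holds in the senses of part 1.*
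3. *$|Z|=0$ unless $(v,\mu)=(0,0)$.*
4. *Near each $x\in Z$, $v(y)\le C_x|y-x|^{2/3}$.*
5. *If $\mu>0$, then $v^{-2}\in L^1_{\rm loc}$ and $\Delta v=\mu v^{-2}$ in distributions on $O$.*

*Proof.* (1) If $v(x)>0$, subharmonicity gives $v(x+r\,\cdot)/v(x)\to1$ in $L^2(B_6)$ as $r\to0$, so Lemma 2.1 applies. At points of $Z$, upper semicontinuity gives continuity.

By (2.2), $\sqrt{f_j}/v_j$ is bounded in $L^2_{\rm loc}$. If $\mu>0$, Fatou's lemma gives $v^{-2}\in L^1_{\rm loc}$. In either case $f_j/v_j\to\mu/v$ in $L^1_{\rm loc}$.

By (2.3), $v_j\rightharpoonup v$ in $H^1_{\rm loc}$. Test the equation on $\{v>0\}$ with $\zeta(v-\eta)_+$, where $\zeta\in C_c^\infty(O)$, and let $\eta\to0$. This gives $\frac12\Delta v^2=|\nabla v|^2+\mu/v$ in $O$. Comparing with (2.1) shows that $\int\zeta|\nabla v_j|^2\to\int\zeta|\nabla v|^2$.

(2) Estimates (2.2) and (2.3) pass to elements of $\mathcal S$. They give an $L^2_{\rm loc}$ limit, which lies in $\mathcal S$ by a diagonal argument. The proof of part 1 gives the two strong convergences. For uniform convergence, use Lemma 2.1 near points where the limit is positive, and the mean value inequality near its zeros.

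(3) Only $\mu=0$ remains. By (2.4), the frequency $K=rS'/(2S)=D/S$ is nondecreasing. It is constant only if $v$ is homogeneous about the centre. Monotonicity and connectedness show that $v\not\equiv0$ cannot vanish to infinite order at any point. At a density point of $Z$, however,
$$\sup_{B_{r/2}}v\le C\langle v\rangle_{B_r}=o(1)\sup_{B_r}v,$$
which forces vanishing to infinite order. So $|Z|=0$.

(4) We first show that *if $\mu=0$ and $v\not\equiv0$, then $K(0+)\ge1$ at every zero.*

Suppose $\gamma=K(0+)<1$ at a zero $x$. By part 2, $v(x+r\,\cdot)/S(r)^{1/2}$ subconverges to a nonzero $V$, homogeneous of degree $\gamma$, with $(V,0)\in\mathcal S(\mathbb R^N)$ and $V(0)=0$. Continuity gives $\gamma>0$.

Among all such $V$, of any degree $\gamma\in(0,1)$, choose one whose subspace $L$ of translation invariance has maximal dimension. Suppose $V(y)=0$ for some $y\notin L$. The frequency centred at $y$ is at most $\gamma$, by monotonicity and the growth of $V$. Blowing up at $y$ gives another such function, invariant along both $L$ and $y$. This contradicts maximality.

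So $V$ is positive and harmonic off $L$. Let $d=\operatorname{codim}L$. If $d=1$, harmonicity forces $\gamma\in\{0,1\}$. If $d\ge2$, then at a minimum point of $V$ on the unit sphere of $L^\perp$ we have $\Delta V\ge\gamma(\gamma+d-2)V>0$. Both are impossible.

Now let $\mu$ be arbitrary and $x\in Z$. There is $M$ such that, for small $r$,
$$S(r)\ge Mr^{4/3}\quad\Longrightarrow\quad S(r/2)\le2^{-4/3}S(r).$$
Otherwise, rescale by $v(x+r\,\cdot)/S(r)^{1/2}$ along a sequence of counterexamples with $M\to\infty$. Since $S$ is nondecreasing, part 2 gives a limit $(V,0)\in\mathcal S(B_1)$ with $V(0)=0$, $S_V\le1$ and $S_V(\frac12)\ge2^{-4/3}$. But $K\ge1$ implies $S_V(\frac12)\le\frac14$.

Consequently $s(r)=r^{-4/3}S(r)$ satisfies $s(r/2)\le\max\{s(r),2^{4/3}M\}$, and so is bounded. Subharmonicity gives the pointwise bound.

(5) The measure $\sigma=\Delta v-\mu v^{-2}dx\ge0$ is concentrated on the null set $Z$. For $x\in Z$ and small $r$, part 4 gives
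$$\sigma(B_r(x))\le Cr^{-2}\int_{B_{2r}(x)}v\le C_xr^{N-4/3}\le C_x'\int_{B_r(x)}v^{-2}.$$
Since $\sigma$ is singular with respect to $v^{-2}dx$, Besicovitch's differentiation theorem gives $\sigma=0$. ∎

## 3. Proof of Theorem A

The nonnegative energy
$$\tfrac12\int_\Omega|\nabla u|^2+\frac{\lambda}{\alpha(1+\alpha I)}$$
has derivative $-\int u_t^2$. If $T=\infty$, we can therefore choose $t_j\to\infty$ with $\|u_t(t_j)\|_2\to0$. Put $u_j=u(t_j)$, $v_j=1-u_j$ and $f_j=f(t_j)$. Then
$$\Delta v_j=f_jv_j^{-2}+h_j,\qquad\|h_j\|_2\to0.$$
Along a subsequence, $u_j\rightharpoonup u_\infty=:1-v$ in $H^1_0$, $v_j\to v$ a.e., and $f_j\to\mu$. So $(v,\mu)\in\mathcal S(\Omega)$. Since $v$ has trace $1$, Proposition 2.2 gives $v>0$ a.e.

Let $\Phi_j=\int_\Omega f_jv_j^{-2}$. Testing the equation with $1$ and with $1-v_j$ gives
$$\int_{\partial\Omega}\partial_\nu v_j=\Phi_j+o(1),\qquad\int_\Omega\big(|\nabla v_j|^2+f_j/v_j\big)=\Phi_j+o(1).$$
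The tensor $\nabla v_j\otimes\nabla v_j-(\frac12|\nabla v_j|^2-f_j/v_j)\,\mathrm{Id}$ has divergence $h_j\nabla v_j$. Pairing it with a $C^1$ extension of the outer normal $\nu$ gives
$$\int_{\partial\Omega}\big(\tfrac12(\partial_\nu v_j)^2+f_j\big)\le C_\Omega\Phi_j+o(1).$$
Hence $\Phi_j^2\le C_\Omega\Phi_j+o(1)$, and $\limsup\Phi_j\le C_\Omega$. Since $I\ge|\Omega|$, Cauchy–Schwarz gives
$$\lambda=f_j(1+\alpha I(t_j))^2\le(|\Omega|^{-1}+\alpha)^2|\Omega|\,\Phi_j,$$
which proves the bound on $\lambda$.

The functions $\sqrt{f_j}/v_j$ are bounded in $L^2(\Omega)$ and converge a.e., so they converge in $L^1(\Omega)$. Passing to the limit in $\sqrt\lambda=\sqrt{f_j}+\alpha\int\sqrt{f_j}/v_j$ gives
$$\mu>0,\qquad\lambda=\mu\Big(1+\alpha\int_\Omega v^{-1}\Big)^2.\tag{3.1}$$
Fatou's lemma and Proposition 2.2 complete the proof. ∎

**Reduction of Theorem B.** We keep this notation, and must show that $\lambda\le\lambda^*$. Call $(v,\mu)$ *approximable* if there are positive classical solutions of $\Delta v^i=\mu_i(v^i)^{-2}$ in $\Omega$, equal to $1$ on $\partial\Omega$, with $\mu_i\to\mu$ and $v^i\to v$ a.e. In that case, (3.1) and Fatou's lemma give
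$$\lambda\le\liminf_i\mu_i\Big(1+\alpha\int_\Omega(v^i)^{-1}\Big)^2\le\lambda^*.$$
So it suffices to prove that $(v,\mu)$ is approximable.

## 4. Proof of Theorem B for balls

By scaling, take $\Omega=B_1$. If $N=1$, parts 4 and 5 of Proposition 2.2 exclude zeros of $v$, so $v$ is classical. Assume $N\ge2$.

**Step 1: regularity near the boundary.** By Hopf's lemma, $\partial_\nu u(\cdot,1)<0$. So there is a small $d>0$ such that, on every cap $\{x\cdot e>s\}$ with $|e|=1$ and $s>1-d$, the function $u(\cdot,1)$ lies below its reflection in $\{x\cdot e=s\}$.

Regard $f(t)$ as a given coefficient. The maximum principle preserves these inequalities for $t\ge1$. Hence $\partial_eu\le0$ wherever $x\cdot e>1-d$.

If $|x|>1-d/4$, it follows that $u(\cdot,t)\ge u(x,t)$ on a cone with vertex $x$ and fixed volume $c>0$. Thus $I(t)\ge c/(1-u(x,t))$, and
$$f(t)(1-u(x,t))^{-2}\le\lambda/(\alpha c)^2.$$
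Parabolic estimates now bound $u(\cdot,t)$ in $C^{1,1/2}$ near $\partial B_1$, uniformly for $t\ge2$. In particular $u\le\frac12$ in a fixed open boundary annulus $A$. Differentiating the equation in $x$ gives bounds in $C^{2,1/2}_{\rm loc}(A)$. So $u_j\to u_\infty$ in $C^1(\overline A)\cap C^2_{\rm loc}(A)$.

The limit is smooth up to $\partial B_1$, with $\partial_\nu u_\infty<0$. Shrink $A$ so that $\partial_ru_\infty<0$ on $\overline A$. Since $\int_{t_j-1}^{t_j}\|u_t\|_2^2\,dt\to0$, we have $u(t_j-1)\to u_\infty$ in $L^2$. Therefore $u_j\ge e^{\Delta}u(t_j-1)\ge c>0$ on $B_1\setminus A$ for large $j$.

Fix a small $\ell_1>0$. The level sets $\{u_\infty=\ell\}$, $0<\ell\le\ell_1$, are $C^2$-close to the unit sphere. For each $\ell_0\in(0,\ell_1)$ and large $j$, the sets $\{u_j>\ell\}$, $\ell_0\le\ell\le\ell_1$, are consequently smooth and strictly convex.

Write these sets as $\{|x_1-c_j(x',\ell)|<r_j(x',\ell)\}$, where $(x',\ell)$ ranges over the set on which the section is nonempty. The functions $c_j,r_j$ converge locally in $C^1$ to the corresponding functions $c_\infty,r_\infty$ for $u_\infty$.

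**Step 2: symmetry near the boundary.** We use Brock's continuous Steiner symmetrization $g\mapsto g^s$, $s\ge0$, in the direction $x_1$ [Br]. On each line, an interval of a superlevel set keeps its length while its midpoint moves by $\dot c=-c$. Intervals merge when they meet. For nonnegative Lipschitz $g$ vanishing outside $B_1$:

- $g^s\in H_0^1(B_1)$ is equimeasurable with $g$;
- symmetrization commutes with truncation;
- $\|\nabla g^s\|_2\le\|\nabla g\|_2$;
- $\|g^s-g\|_2\le2s\|\partial_1g\|_2$.

The last bound holds because endpoints move with speed at most $1$, so that $|g^s-g|(x)\le\int_{-s}^s|\partial_1g(x_1+y,x')|\,dy$.

By equimeasurability, $\int(1-u_j^s)^{-1}=\int(1-u_j)^{-1}$. Taylor's formula then gives $\int v_j^{-2}(u_j^s-u_j)=O_j(s^2)$. Hence
$$\begin{aligned}\|\nabla u_j\|_2^2-\|\nabla u_j^s\|_2^2&\le-2\int(f_jv_j^{-2}+h_j)(u_j^s-u_j)\\&\le4s\|h_j\|_2\|\nabla u_j\|_2+O_j(s^2).\end{aligned}\tag{4.1}$$

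Split $u_j=\min(u_j,\ell_0)+g_j+(u_j-\ell_1)_+$. The Dirichlet integrals of the three pieces add, and none increases under symmetrization. So the final bound in (4.1) also holds for $\|\nabla g_j\|_2^2-\|\nabla g_j^s\|_2^2$.

The function $\Gamma(p,q)=(1+|p|^2)/q$ is strictly convex for $q>0$. Changing variables to $(x',\ell)$, with $\ell_0<\ell<\ell_1$, gives
$$\|\nabla g_j^s\|_2^2=\iint\Psi_j(e^{-s})\,dx'd\ell,\qquad\Psi_j(\vartheta)=\sum_\pm\Gamma\big(\nabla_{x'}(r_j\pm\vartheta c_j),\,-\partial_\ell(r_j\pm\vartheta c_j)\big).$$
Since $\Psi_j$ is even and convex on $[-1,1]$,
$$\Psi_j(1)-\Psi_j(\vartheta)\ge(1-\vartheta)\big(\Psi_j(1)-\Psi_j(0)\big)\ge0\qquad(0\le\vartheta\le1).$$
Dividing by $s$ and letting $s\to0$, we obtain
$$\iint\big(\Psi_j(1)-\Psi_j(0)\big)\le4\|h_j\|_2\|\nabla u_j\|_2\to0.$$
By Fatou's lemma and strict convexity, $c_\infty$ is constant. Letting $\ell_0\to0$ shows that the constant is $0$. The direction was arbitrary, so $v$ is radial near $\partial B_1$.

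**Step 3: identification of $v$.** If $Z=\emptyset$, then $v$ is classical and we are done. Otherwise let $r_0=\max_Z|x|<1$. By analyticity, $v$ is radial in $\{r_0<|x|<1\}$. It therefore vanishes on $\{|x|=r_0\}$, and inside this sphere by subharmonicity. Since $|Z|=0$, we get $r_0=0$.

The distributional equation gives $r^{N-1}v'=\mu\int_0^rs^{N-1}v^{-2}ds$, and hence $v^2v'\ge\mu r/N$. Together with Proposition 2.2(4), this yields $v\asymp r^{2/3}$ and $v'=O(r^{-1/3})$.

As a function of $\log r$, $y=r^{-2/3}v$ solves
$$y''+(N-\tfrac23)y'+\mu_0y-\mu y^{-2}=0,\qquad\mu_0=\tfrac23(N-\tfrac43).$$
The function $\frac12y'^2+\frac{\mu_0}2y^2+\mu/y$ is a proper strict Lyapunov function, minimized at the unique equilibrium. So every orbit tends to that equilibrium at $+\infty$, and an orbit that is precompact at $-\infty$ is constant. As $v(1)=1$, we conclude that $v=|x|^{2/3}$ and $\mu=\mu_0$.

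Let $U$ be the entire radial solution of
$$\Delta U=\mu_0U^{-2},\qquad U(0)=1.\tag{4.2}$$
By the same ODE, $r^{-2/3}U\to1$ as $r\to\infty$, with all derivatives in $\log r$. The functions $U(Rx)/U(R)$, with parameters $\mu_0R^2/U(R)^3\to\mu_0$, show that $(v,\mu)$ is approximable. ∎

## 5. Proof of Theorem B for generic planar domains

Let $N=2$. The substitution $v=(9\mu/4)^{1/3}e^\phi$ turns the equation off $Z$ into
$$\mathcal N(\phi):=\Delta\phi+|\nabla\phi|^2-\tfrac49e^{-3\phi}=0,\qquad\phi|_{\partial\Omega}=\ell:=-\tfrac13\log(9\mu/4).$$
Use cylindrical coordinates $(s,\theta)$ about a point, with $s=\log r$. For $\phi=\frac23s+\psi$,
$$r^2\mathcal N(\phi)=L_0\psi+\psi_s^2+\psi_\theta^2-\tfrac49(e^{-3\psi}-1+3\psi),\qquad L_0=\partial_s^2+\partial_\theta^2+\tfrac43\partial_s+\tfrac43.\tag{5.1}$$
The symbol $-\xi^2-l^2+\frac43i\xi+\frac43$ has no zero on $\mathbb R\times\mathbb Z$. So $L_0:H^2\to L^2$ is invertible on the cylinder.

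**Step 1: the singularities.** Discreteness of planar ruptures is known for stationary solutions [DWW]. We derive the precise form we need.

Let $d=\operatorname{dist}(x,\partial\Omega)$. Hardy's inequality gives $\langle(1-v)^2\rangle_{B_{d/2}(x)}\to0$ as $d\to0$. By Lemma 2.1, $v\ge\frac12$ near $\partial\Omega$, so $v$ is classical up to the boundary there.

At a point of $Z$, (2.4) gives the Weiss monotonicity formula
$$r\frac d{dr}\Big(r^{-4/3}\big(D-2W-\tfrac23S\big)\Big)=2r^{-4/3}\big\langle(rv_r-\tfrac23v)^2\big\rangle_{\partial B_r}.$$
The monotone quantity is bounded, by (2.3) and Proposition 2.2(4). So every limit of $r^{-2/3}v(x+r\,\cdot)$ as $r\to0$ has the form $r^{2/3}y(\theta)$, with $y\not\equiv0$.

Where $y>0$ we have $y''+\frac49y=\mu y^{-2}$. The first integral $y'^2+\frac49y^2+2\mu/y$ keeps $y$ positive everywhere. A nonconstant solution with extreme values $y_1<y_2$ satisfies
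$$y'^2=\frac4{9y}(y-y_1)(y_2-y)(y+y_1+y_2).$$
Its minimal period is therefore
$$3\int_0^\pi g\Big(1+\frac{y_2-y_1}{y_2+y_1}\cos t\Big)dt,\qquad g(z)=\sqrt{\frac z{z+2}}.$$
By concavity of $g$, this lies in $[3\pi/\sqrt8,\ \sqrt3\,\pi]\subset(\pi,2\pi)$. That is incompatible with $2\pi$-periodicity, so $y\equiv(9\mu/4)^{1/3}$.

Hence the zeros are isolated, and $Z=\{p_1,\dots,p_n\}$ is finite. We may assume $n\ge1$. At each $p_i$, the function $\psi$ in (5.1) tends to $0$ with its derivatives as $s\to-\infty$.

Moreover $\psi\in H^2$ on the half-cylinder. Indeed, let $\zeta$ be a cutoff for an arbitrarily long interval far down the cylinder, with transitions of unit length. Then (5.1) gives
$$\|\zeta\psi\|_{H^2}\le C\|L_0(\zeta\psi)\|_2\le\tfrac12\|\zeta\psi\|_{H^2}+C.$$

**Step 2: transversality.** The space of $C^k$ domains is locally parametrized by normal graphs $\Omega_b$, $b\in C^k(\partial\Omega_0)$, over smooth domains $\Omega_0$. Given distinct points $q_1,\dots,q_n\in\Omega_0$, set
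$$\Theta_{b,p}=\mathrm{id}+Eb+\sum_i\chi_i\,(p_i-q_i).$$
Here $E$ is a bounded linear operator extending $b\nu$ to a vector field supported near $\partial\Omega_0$. The $\chi_i$ are cutoffs with small disjoint supports, equal to $1$ near $q_i$.

We restrict $(b,p)$ to an open set on which $\Theta_{b,p}:\overline\Omega_0\to\overline\Omega_b$ is a diffeomorphism. It is a translation near each $q_i$. Countably many such charts cover all pairs consisting of a domain and a nonempty finite subset.

In one chart, choose a smooth weight $\varrho>0$ on $\overline\Omega_0\setminus\{q_i\}$, equal to $|x-q_i|$ near $q_i$ and to $1$ near the boundary. The metric $\varrho^{-2}dx^2$ makes this set a manifold $M$ with cylindrical ends. Let $\chi_0$ be a cutoff equal to $1$ near the boundary and $0$ near the $q_i$. For $\psi\in H^2\cap H_0^1(M)$, define
$$\mathcal F(b;\ell,p,\psi)=\varrho^2\,\mathcal N(\phi)\circ\Theta_{b,p},\qquad\text{where}\quad\phi\circ\Theta_{b,p}=\tfrac23\log\varrho+\ell\chi_0+\psi.$$
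By (5.1) and the embedding $H^2\subset L^\infty\cap W^{1,4}$, $\mathcal F$ is a smooth map into $L^2(M)$. By Step 1, $v$ gives a zero of $\mathcal F$ in some chart.

At any zero, $L=D_\psi\mathcal F$ is asymptotic to the invertible operator $L_0$ on the ends, so it is Fredholm [LM]. We claim that the full derivative $D\mathcal F$ is onto.

Put $V=e^\phi$ and $J=\Delta+\frac89V^{-3}$. The linearization of $\mathcal N$ is $\psi\mapsto V^{-1}J(V\psi)$. An element of $L^2(M)$ annihilating the range of $L$ therefore yields a solution of
$$J\xi=0\ \text{ in }\Omega_b\setminus\{p_i\},\qquad\xi=0\ \text{ on }\partial\Omega_b.$$
Differentiating the identity $\mathcal N(\phi)\circ\Theta_{b,p}=0$ with $\phi$ fixed gives
$$D_b\mathcal F[\dot b]=-L\big((Y\cdot\nabla\phi)\circ\Theta_{b,p}\big),\qquad Y=(E\dot b)\circ\Theta_{b,p}^{-1},$$
where $L$ acts as a differential operator. If the element also annihilates these functions, Green's formula gives
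$$\int_{\partial\Omega_b}\partial_\nu\xi\;\partial_\nu V\;(Y\cdot\nu)=0\qquad\text{for all }\dot b.$$
By Hopf's lemma $\partial_\nu V>0$, so $\partial_\nu\xi=0$. Unique continuation gives $\xi=0$, proving the claim.

The Sard–Smale theorem [S] says that the critical values of a smooth Fredholm map between separable Banach manifolds form a meagre set. Apply it to the projection from $\mathcal F^{-1}(0)$ to $b$. Outside a meagre set of $b$,
$$D_{(\ell,p,\psi)}\mathcal F\ \text{ is onto at every zero of }\mathcal F(b;\cdot).\tag{5.2}$$
Removing these sets for all the charts defines the residual set of Theorem B. It does not depend on $\alpha$, $\lambda$ or the data.

**Step 3: the model core.** Let $U$ be as in (4.2), with $\mu_0=\frac49$. Give $\mathbb R^2$ a metric $\varrho_*^{-2}dx^2$, where $\varrho_*$ is smooth and positive and equals $r$ for $r\ge1$. The linearization $L_*:H^2\to L^2$ of $\varrho_*^2\mathcal N$ at $\log U$ is asymptotic to $L_0$, hence Fredholm. We show that it is onto.

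A cokernel element gives an entire solution of $(\Delta+\frac89U^{-3})\xi=0$ with $|\xi|+r|\nabla\xi|=O(r^{-2/3})$. Let $\xi_l(r)$ be a real Fourier coefficient of order $l$.

If $l\ge1$, then $\omega=\xi_l/U'$ is regular at $0$ and satisfies
$$(rU'^2\omega')'=(l^2-1)U'^2\omega/r.$$
So $rU'^2\omega\omega'$ is nondecreasing from $0$, and $\omega^2$ is nondecreasing. Since $U'\sim\frac23r^{-1/3}$, $\omega$ tends to $0$ at infinity. Hence $\omega=0$.

If $l=0$, then $\partial_s^2\xi_0+(\frac89+o(1))\xi_0=0$. Unless $\xi_0=0$, the quantity $(\partial_s\xi_0)^2+\frac89\xi_0^2$ has logarithmic derivative $o(1)$. This contradicts its exponential decay in $s$.

**Step 4: gluing.** Assume (5.2), and let $\hat\phi=\phi\circ\Theta_{b,p}$. For large $R$ put $\epsilon=e^{-2R}$, and write $s=\log|x-q_i|$ near $q_i$. Define $\hat\phi_R$ by replacing $\hat\phi$, for $s\le-R-1$, with the exact solution
$$\log\big(\epsilon^{2/3}U((x-q_i)/\epsilon)\big),$$
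and interpolating with a cutoff on $|s+R|\le1$. On the longer neck $|s+R|\le R/2$, both functions equal $\frac23s+o(1)$ in $C^2$.

Replace $\varrho$ by $\epsilon\varrho_*((x-q_i)/\epsilon)$ in $|x-q_i|\le\epsilon$. This gives weights $\varrho_R$ and compact manifolds $M_R$ of uniformly bounded geometry. Define
$$\mathcal F_R(\ell',p',\psi')=\varrho_R^2\,\mathcal N(\phi')\circ\Theta_{b,p+p'},\qquad\phi'\circ\Theta_{b,p+p'}=\hat\phi_R+\ell'\chi_0+\psi',$$
for $\psi'\in H^2\cap H^1_0(M_R)$. Then $\|\mathcal F_R(0)\|_{L^2(M_R)}\to0$, because the error is supported on cylinders of length $2$. The second derivatives of $\mathcal F_R$ are uniformly bounded on a fixed small ball.

Choose cutoffs with $\beta_0^2+\sum_i\beta_i^2=1$, where $\beta_0=1$ on the outer region and $\beta_i=1$ on the $i$-th core. Let them vary only on $|s+R|\le R/2$, with derivatives $O(1/R)$. Let $B_0$ and $B_*$ be bounded right inverses given by (5.2) and Step 3. Identifying each core with the model, set
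$$B_Rg=\beta_0B_0(\beta_0g)+\sum_i\beta_iB_*(\beta_ig),$$
where the outer factor $\beta_0$ multiplies only the function component.

The commutators with the cutoffs are $O(1/R)$. On the support of each cutoff, the coefficients of $D\mathcal F_R(0)$ differ by $o(1)$ from those of the corresponding model. The $(\ell',p')$ derivatives are supported where $\beta_0=1$. Therefore $D\mathcal F_R(0)B_R=\mathrm{Id}+o(1)$ in operator norm.

So $D\mathcal F_R(0)$ has uniformly bounded right inverses, and the contraction principle gives zeros of $\mathcal F_R$ of norm $o(1)$. Each gives a bounded solution $\phi'$ on all of $\Omega$, which is classical by elliptic regularity. The functions $e^{\phi'-\ell-\ell'}$, with parameters $\frac49e^{-3(\ell+\ell')}\to\mu$, converge to $v$ off $Z$. Hence $(v,\mu)$ is approximable, and Theorem B is proved. ∎

## 6. Proof of Theorem C

For $z=(1-u)^3$, problem (1.1) becomes
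$$z_t-\Delta z=-\frac23\frac{|\nabla z|^2}z-3f,\qquad z|_{\partial\Omega}=1.\tag{6.1}$$
The idea is that for a flat profile the gradient term vanishes to higher order than the linear terms.

Put $\tau=T-t$ and $\rho=|x|+\sqrt\tau$, and set
$$\theta=\Big(\frac13-\frac Nm\Big)_+,\qquad\beta=\frac1{1-2\theta}=\max\Big\{1,\frac{3m}{m+6N}\Big\}<\frac m2.$$
Fix $b\in(\beta,\frac m2)$ and $\kappa\in(\frac b{2m},\frac14)$, and let $\delta=\frac12-2\kappa$. Fix a radial cutoff $\chi\in C_c^\infty(\Omega)$, $0\le\chi\le1$, equal to $1$ near $0$ and supported where $P\le\frac12$. On $\Omega\times[0,T)$ define
$$\|\phi\|_X=\sup\frac{|\phi|+\rho|\nabla\phi|}{\rho^{m+\delta}},\qquad\|h\|_Y=\sup\frac{\tau^\kappa|h|}{\rho^{m-3/2}}.$$

**Lemma 6.1.** *For small $T$ there is a linear map $h\mapsto(\phi,q)$, where $q$ is a polynomial of degree at most $m$, such that*
$$\phi_t-\Delta\phi=h,\qquad\phi|_{\partial\Omega}=0,\qquad\phi(\cdot,0)=\chi q,\qquad\|\phi\|_X+|q|\le C\|h\|_Y.$$
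*The constant $C$ is independent of $T$. If $h_i\to h$ pointwise with $\|h_i\|_Y$ bounded, then $\phi_i\to\phi$ pointwise.*

*Proof.* Let $\|h\|_Y=1$. For dyadic $r\le C_\Omega$, let $\phi_r$ solve the heat equation with source $h\mathbf 1_{\{r/2<\rho\le r\}}$ and zero initial and boundary data. The source is bounded by $r^{m-3/2}\tau^{-\kappa}\mathbf 1_{\{\tau\le r^2\}}$. The Dirichlet semigroup is an $L^\infty$ contraction, and $\|\nabla e^{t\Delta}\|_{L^\infty\to L^\infty}\le Ct^{-1/2}$. Since $\kappa<\frac12$, Duhamel's formula gives
$$|\phi_r|+r|\nabla\phi_r|\le Cr^{m+\delta}.$$

Extended by zero to $t<0$, $\phi_r$ is caloric in $\{\rho<2cr\}$, for some $c=c(\Omega)>0$. Let $Q_r$ be its Taylor polynomial of parabolic degree $m$ at $(0,T)$. This polynomial is caloric. By interior estimates, its coefficients of parabolic degree $i$ are $O(r^{m+\delta-i})$, and
$$|\phi_r-Q_r|+\rho|\nabla(\phi_r-Q_r)|\le C\begin{cases}\rho^{m+1}r^{\delta-1},&\rho\le cr,\\ \rho^mr^\delta,&\rho>cr.\end{cases}$$
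Because $0<\delta<1$, we can sum over $r$. The result is a caloric polynomial $Q=\sum Q_r$, with bounded coefficients, such that $\|\sum\phi_r-Q\|_X\le C$.

It remains to cancel $Q$. The function $\psi_q=e^{t\Delta}(\chi q)$ is smooth near $x=0$ and bounded in $C^1(\overline\Omega)$, uniformly for $0\le t\le1$. The map sending $q$ to the degree $m$ Taylor polynomial of $\psi_q(\cdot,T)$ at $0$ tends to the identity as $T\to0$. So there is a unique $q$, with $|q|\le C$, for which this polynomial is $-Q(\cdot,T)$.

A caloric polynomial is determined by its values at one time. Hence the parabolic Taylor polynomial of $\psi_q$ at $(0,T)$ is $-Q$, and $\|\psi_q+Q\|_X\le C$. Take $\phi=\sum\phi_r+\psi_q$. The last assertion follows from dominated convergence. ∎

**The fixed point.** Let $G=\sum_i(-\tau)^i\Delta^iP/i!$ be the caloric polynomial equal to $P$ at $t=T$. Let $\mathcal K$ be the set of pairs
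$$(\phi,F)\in C([0,T];C^1(\overline\Omega))\times C([0,T])\quad\text{with}\quad\|\phi\|_X\le\varepsilon,\quad\tau^b\le F\le3\lambda\tau.$$
It is closed and convex, and nonempty for small $T$. For $(\phi,F)\in\mathcal K$ put
$$z=\chi(F+G)+1-\chi+\phi.$$

For every $\eta>0$, Young's inequality gives $|G-P|\le\eta|x|^m+C_\eta\tau^{m/2}$. Since $b<m/2$, it follows that, uniformly on $\mathcal K$,
$$G-P=o(F+P)\ \text{ as }\tau\to0,\qquad\rho^m\le C(F+P).\tag{6.2}$$
Fix $\varepsilon$ small. Then, for all small $T$ and with constants independent of $T$,
$$z\asymp F+\rho^m,\qquad|\nabla z|\le C\rho^{m-1}.\tag{6.3}$$

Define
$$f=\lambda\Big(1+\alpha\int_\Omega z^{-1/3}\Big)^{-2},\qquad\tilde F(t)=3\int_t^Tf,$$
$$h=-\frac23\frac{|\nabla z|^2}z-3f(1-\chi)+2\nabla\chi\cdot\nabla G+(F+G-1)\Delta\chi.$$
Let $\tilde\phi$ be the solution given by Lemma 6.1. We check that $(\tilde\phi,\tilde F)\in\mathcal K$.

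By (6.3),
$$\int_\Omega z^{-1/3}\le C\int_\Omega(\tau^b+|x|^m)^{-1/3}dx\le C\tau^{-b\theta}|\log\tau|.$$
Since $b>\beta$ means $1+2b\theta<b$, for small $T$ we obtain
$$3\lambda\tau\ge\tilde F\ge c\,\tau^{1+2b\theta}|\log\tau|^{-2}\ge\tau^b.$$

Next,
$$\frac{|\nabla z|^2}z\le C\rho^{m-2}\min\{1,\rho^m\tau^{-b}\}\le C\rho^{m-3/2}\tau^{-b/(2m)}.$$
The other terms of $h$ are bounded and vanish near $x=0$. So $|h|\le C$ and $\|h\|_Y\le CT^{\kappa-b/(2m)}$. Hence $\|\tilde\phi\|_X\le\varepsilon$ for small $T$.

The functions $\tilde F$ are uniformly Lipschitz, and the $\tilde\phi$ are bounded in $W^{2,1}_p$ for every $p<\infty$. So the map $(\phi,F)\mapsto(\tilde\phi,\tilde F)$ has precompact image. It is continuous, by this compactness, dominated convergence and the last part of Lemma 6.1. Schauder's theorem gives a fixed point.

At the fixed point $F'=-3f$, and the definition of $h$ says exactly that $z$ solves (6.1). By (6.3), $z$ is positive except at $(0,T)$, where it vanishes. Parabolic regularity makes it classical for $t<T$.

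The initial value is $z(\cdot,0)=\chi(F+G+q)|_{t=0}+1-\chi$, and $q\to0$ as $T\to0$. So it is smooth and lies in $(0,1]$ for small $T$. Thus $u=1-z^{1/3}$ solves (1.1) with admissible data, and touches down exactly at $(0,T)$. In the radial case, the whole construction preserves radial functions.

**The rates.** Formula (1.2) follows from (6.2) and the bound $|\phi|\le\varepsilon\rho^{m+\delta}$. In particular $\min(1-u)\sim F^{1/3}$. Also
$$\frac{dF}{d\tau}=\frac{3\lambda}{(1+\alpha I)^2}.$$

*Case $m<3N$.* The function $|x|^{-m/3}$ is integrable on $\Omega$, so $I$ has a finite limit by dominated convergence. Hence $F\sim c\tau$.

*Case $m=3N$.* By (1.2) and (6.3), $I\sim A|\log F|$, where $A=\frac1m\int_{S^{N-1}}P^{-1/3}$. Integration gives $F|\log F|^2\sim3\lambda(\alpha A)^{-2}\tau$. Hence $F\sim c\,\tau|\log\tau|^{-2}$ and $I\sim A|\log\tau|$.

*Case $m>3N$.* The substitution $x=F^{1/m}y$ and dominated convergence give $I\sim AF^{-\theta}$, where $A=\int_{\mathbb R^N}(1+P)^{-1/3}dy$. Hence $F^{1-2\theta}\sim3\lambda(1-2\theta)(\alpha A)^{-2}\tau$. That is,
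$$\min(1-u)\sim\Big(\frac{(m+6N)\lambda}{m\,\alpha^2A^2}\,\tau\Big)^{\frac m{m+6N}},\qquad I\sim c'\,\tau^{-\frac{m-3N}{m+6N}}.$$
This proves Theorem C. ∎

## References

[BCMR] H. Brezis, T. Cazenave, Y. Martel, A. Ramiandrisoa, *Blow up for $u_t-\Delta u=g(u)$ revisited*, Adv. Differential Equations 1 (1996).

[BK] J. Bricmont, A. Kupiainen, *Universality in blow-up for nonlinear heat equations*, Nonlinearity 7 (1994).

[Bo] M. Boughrara, *Profile of a touch-down solution to a nonlocal MEMS model with critical parameters*, arXiv:2511.06910.

[Br] F. Brock, *Continuous Steiner-symmetrization*, Math. Nachr. 172 (1995); *Continuous rearrangement and symmetry of solutions of elliptic problems*, Proc. Indian Acad. Sci. Math. Sci. 110 (2000).

[Do] S. K. Donaldson, *Floer Homology Groups in Yang–Mills Theory*, Cambridge University Press, 2002.

[DWW] J. Dávila, K. Wang, J. Wei, *Qualitative analysis of rupture solutions for a MEMS problem*, arXiv:1304.3211.

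[DZ] G. K. Duong, H. Zaag, *Profile of a touch-down solution to a nonlocal MEMS model*, arXiv:1811.11483.

[GH] J.-S. Guo, B. Hu, *Quenching rate for a nonlocal problem arising in the micro-electro mechanical system*, J. Differential Equations 264 (2018).

[GHW] J.-S. Guo, B. Hu, C.-J. Wang, *A nonlocal quenching problem arising in a micro-electro mechanical system*, Quart. Appl. Math. 67 (2009).

[GK] J.-S. Guo, N. I. Kavallaris, *On a nonlocal parabolic problem arising in electrostatic MEMS control*, Discrete Contin. Dyn. Syst. 32 (2012).

[H] K. M. Hui, *Existence and dynamic properties of a parabolic nonlocal MEMS equation*, arXiv:0809.4209; *Quenching behaviour of a nonlocal parabolic MEMS equation*, arXiv:0908.1227.

[HV] M. A. Herrero, J. J. L. Velázquez, *Flat blow-up in one-dimensional semilinear heat equations*, Differential Integral Equations 5 (1992).

[KLN] N. I. Kavallaris, A. A. Lacey, C. V. Nikolopoulos, *On the quenching of a nonlocal parabolic problem arising in electrostatic MEMS control*, arXiv:1602.07888.

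[LM] R. Lockhart, R. McOwen, *Elliptic differential operators on noncompact manifolds*, Ann. Scuola Norm. Sup. Pisa 12 (1985).

[PT] J. A. Pelesko, A. A. Triolo, *Nonlocal problems in MEMS device control*, J. Engrg. Math. 41 (2001).

[S] S. Smale, *An infinite dimensional version of Sard's theorem*, Amer. J. Math. 87 (1965).

[WaZ] W. Wang, Z. Zhang, *Fine structure of rupture set for semilinear elliptic equation with singular nonlinearity*, arXiv:2411.16048.

[WeZ] Y. Wei, Y. Zhang, *Well-posedness and asymptotic behavior of solutions to a second order nonlocal parabolic MEMS equation*, arXiv:2603.07013.
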